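\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On Kesten's law of the iterated logarithm for harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Density of the area integral, law of the iterated logarithm, local time, Bloch functions}
\subjclass[2020]{31B25, 42B25, 60F15, 60J55}

\begin{abstract}
Gundy's density of the area integral plays the role of local time for harmonic functions in a half-space. Ba\~nuelos and Moore proved that it obeys the upper half of Kesten's law of the iterated logarithm, up to a constant. We prove the lower half under Kolmogorov's growth condition and find the exact value of the limit. Under a slightly stronger condition, satisfied by Bloch functions, we also obtain Kesten's second law and Chung's law with exact constants. All this follows from an almost sure invariance principle which approximates the function, its area integral and the densities at all levels simultaneously.
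\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a real harmonic function in $\HH=\R^n\times(0,\infty)$, $n\ge1$, and fix an aperture $\alpha>0$. For $x\in\R^n$ and $0\le t\le1$ put
$$
\Gamma_\alpha(x,t)=\{(\xi,y):|\xi-x|<\alpha y,\ t<y<1\},\qquad c_\alpha=\frac{2}{|\{\xi\in\R^n:|\xi|<\alpha\}|}.
$$
The truncated nontangential maximal function and area integral are
$$
N(x,t)=\sup_{\Gamma_\alpha(x,t)}|u|,\qquad A(x,t)^2=c_\alpha\int_{\Gamma_\alpha(x,t)}y^{1-n}|\nabla u|^2\,d\xi\,dy.
$$
For $a\in\R$ the distribution $\nu_a=\Delta(u-a)^+$ is a positive measure on the level set $\{u=a\}$. The \emph{density of the area integral} and its maximal version are
$$
D^a(x,t)=c_\alpha\int_{\Gamma_\alpha(x,t)}y^{1-n}\,d\nu_a,\qquad D(x,t)=\sup_{a\in\R}D^a(x,t).
$$
The name comes from the identity
\begin{equation}\label{occup}
\int_a^b\nu_c\,dc=\mathbf 1_{\{a<u\le b\}}|\nabla u|^2\,d\xi\,dy,
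\end{equation}
which gives $A^2=\int D^a\,da$. These functionals were introduced by Gundy \cite{Gundy} and studied by Gundy and Silverstein \cite{GS} and by Brossard \cite{Bros}. If $u$ is thought of as a martingale, then $A^2$ is its quadratic variation and $D^a$ is its local time.

Much is known about the relative growth of these quantities at the points where $A(x,t)\to\infty$ as $t\to0$. After Makarov's law of the iterated logarithm for Bloch functions \cite{Mak}, Ba\~nuelos, Kleme\v s and Moore \cite{BKM1} showed that $N=O(A\sqrt{\log\log A})$ at almost all such points, if $A$ is taken over a slightly larger cone. In \cite{BKM2} they proved a lower bound of the same order under a growth condition of Kolmogorov's type. Ba\~nuelos and Moore then obtained one half of Chung's law for $N$ in \cite{BM1}, and the upper half of Kesten's law, $D=O(A\sqrt{\log\log A})$, in \cite{BM2}. The constants in these results are not specified. The monograph \cite{BM} gives a full account.

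This leaves the following problem: does the lower half of Kesten's law hold under Kolmogorov's condition, and what is the value of the limit? To the best of our knowledge it has remained open. To state the answer, for $\vartheta\ge0$ denote by $\KK_\vartheta$ the set of $x\in\R^n$ such that $A(x,t)\to\infty$ and, for some $\beta>\alpha$,
\begin{equation}\label{kolm}
\sup_{\Gamma_\beta(x,t)}y|\nabla u|=o\Big(\frac{A(x,t)}{(\log\log A(x,t))^{1/2+2\vartheta}}\Big),\qquad t\to0.
\end{equation}
For $\vartheta=0$ this is the analogue of Kolmogorov's condition on the size of the summands. If $u$ is a Bloch function, that is, $y|\nabla u|$ is bounded, then every $\KK_\vartheta$ is the whole set where $A(x,t)\to\infty$.

\begin{theorem}\label{th1}
For almost every $x\in\KK_0$,
$$
\limsup_{t\to0}\frac{D(x,t)}{\sqrt{2A(x,t)^2\log\log A(x,t)}}=1.
$$
The same holds with $D$ replaced by $N$, or by $D^a$ for any fixed $a$.
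\end{theorem}

The statement about $N$ identifies the constant in the law of \cite{BKM1,BKM2} under condition \eqref{kolm}. The lower limits can also be computed.

\begin{theorem}\label{th2}
Let $j_0$ be the first positive zero of the Bessel function $J_0$. For almost every $x\in\KK_1$,
\begin{gather*}
\liminf_{t\to0}\frac{\sqrt{\log\log A(x,t)}}{A(x,t)}\,D(x,t)=\sqrt2\,j_0,\\
\liminf_{t\to0}\frac{\sqrt{\log\log A(x,t)}}{A(x,t)}\,N(x,t)=\frac{\pi}{\sqrt8}.
\end{gather*}
\end{theorem}

For example, both theorems apply to $u=\log|f'|$, where $f$ is any conformal map of the half-plane. In this case $\alpha D^a(x,t)$ is the total variation of $\arg f'$ along the part of the level set $\{|f'|=e^a\}$ that lies in $\Gamma_\alpha(x,t)$.

We derive these theorems from an invariance principle. For a one-dimensional Brownian motion $W$, let $L^a_T$ be its jointly continuous occupation density and let $L^*_T=\sup_aL^a_T$. Put $\psi_\vartheta(T)=T^{1/2}(\log\log T)^{1/2-\vartheta}$.

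\begin{theorem}\label{th3}
There are a function $T(x,t)$, continuous and nonincreasing in $t$, and a probability space carrying a Brownian motion $W$ and a random point $X\in\R^n$ with strictly positive density, which have the following property. Let $\vartheta\ge0$ and write $T=T(X,t)$. Almost surely on $\{X\in\KK_\vartheta\}$, as $t\to0$,
\begin{gather*}
A(X,t)^2=(1+o(1))T,\qquad u(X,t)=W_T+o(\psi_\vartheta(T)),\\
N(X,t)=\max_{[0,T]}|W|+o(\psi_\vartheta(T)),\qquad
\sup_{a\in\R}|D^a(X,t)-L^a_T|=o\big(\psi_\vartheta(T)+L^*_T\big).
\end{gather*}
\end{theorem}

Let us comment on the method. The point $X$ is the exit point of a Brownian motion $B$ in $\HH$, and $W$ is a time change of $u(B)$. Brownian motion was used by Lyons \cite{Lyons} to prove Makarov's law. Its connection with the density of the area integral, and the localization of paths to unions of cones, appear in \cite{GS,Bros}. The chaining over levels that we use follows Barlow and Yor \cite{BY}. Our task is to compare an integral over a cone with an additive functional of $B$ along a single path, with an error of lower order. We do this by means of a solution of Poisson's equation that stays within a bounded distance of the cone integral. The error is then a martingale. The main point is that its quadratic variation, although it depends nonlocally on the data, is controlled by what the path itself has seen.

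Section 2 deduces Theorems \ref{th1} and \ref{th2} from Theorem \ref{th3}. Section 3 proves Theorem \ref{th3} assuming two lemmas, which are established in Section 4. Section 5 lists some remaining questions.

\section{Proof of Theorems \ref{th1} and \ref{th2}: reduction to Brownian motion}

We use the following classical results. For any starting point and any fixed $a$, almost surely
\begin{gather}
\limsup_{T\to\infty}\frac{\max_{[0,T]}|W|}{\psi_0(T)}=\limsup_{T\to\infty}\frac{L^*_T}{\psi_0(T)}=\limsup_{T\to\infty}\frac{L^a_T}{\psi_0(T)}=\sqrt2,\label{lil}\\
\liminf_{T\to\infty}\frac{\max_{[0,T]}|W|}{\psi_1(T)}=\frac\pi{\sqrt8},\qquad
\liminf_{T\to\infty}\frac{L^*_T}{\psi_1(T)}=\sqrt2\,j_0.\label{lil2}
\end{gather}
The first line is due to Khinchin and to Kesten \cite{Kes}. The first law in the second line is Chung's \cite{Chung}. The last one is Kesten's, with the constant found by Cs\'aki and F\"oldes \cite{CF}.

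On $\{X\in\KK_\vartheta\}$ the function $T(X,t)$ is continuous and tends to infinity, so it takes all large values. Also $\psi_\vartheta(T)\sim A(\log\log A)^{1/2-\vartheta}$. For $\vartheta=0$ all the errors in Theorem \ref{th3} for $N$ and $D^a$ are $o(\psi_0(T))$, because $L_T^*=O(\psi_0(T))$. Hence \eqref{lil} gives the conclusions of Theorem \ref{th1} at $x=X$. For $\vartheta=1$ we have $D=(1+o(1))L^*_T+o(\psi_1(T))$, and \eqref{lil2} gives the conclusions of Theorem \ref{th2} at $x=X$. These conclusions depend only on the point $X$, whose density is strictly positive. So they hold almost everywhere on the respective sets.

\section{Proof of Theorem \ref{th3}: comparison of cones and paths}

\subsection{Outline of proof}

We write points of $\HH$ as $z=(x,y)$ and $w=(\xi,r)$. Let $U(z)$ be the ball with centre $z$ and radius $y/4$, let $\langle g\rangle_U$ denote the average of $g$ over $U$, and put
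$$
\|g\|=\sup_{z\in\HH}\big\langle|g|^{n+2}\big\rangle_{U(z)}^{1/(n+2)}.
$$
A \emph{profile} is a nonnegative function $\phi\in C_c^\infty(\R^n)$ with integral $1$. It defines a smoothed cone integral of a positive measure $\mu$:
$$
S^\phi_\mu(x,y)=\int_{\{y<r<1\}}b_w(x)\,d\mu(w),\qquad b_w(x)=r^{1-n}\phi\Big(\frac{x-\xi}r\Big).
$$
Let $G$ be the Green function of $-\Delta$ in $\HH$, let $\mathcal P$ be the Poisson extension, and put
$$
Q(z,w)=\mathcal Pb_w(z)-G(z,w).
$$
We apply this kernel to distributions of the form
\begin{equation}\label{repr}
\mu=r^{-2}f+\dv(r^{-1}\mathbf f),
\end{equation}
where the function $f$ and the vector field $\mathbf f$ are bounded and compactly supported in $\HH$. We call $g=|f|+|\mathbf f|$ the \emph{size} of this representation. The function
\begin{equation}\label{hdef}
h_\mu(z)=\int_\HH\big(Q(z,w)f(w)-r\nabla_wQ(z,w)\cdot\mathbf f(w)\big)\frac{dw}{r^2}
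\end{equation}
is continuous, depends only on $\mu$ and $\phi$, and satisfies $\Delta h_\mu=\mu$.

The constants in the next two lemmas depend only on $n$ and $\phi$.

\begin{lemma}\label{cone}
Suppose that \eqref{repr} is a positive measure supported in $\{r<2\}$ and that $g\le M$. Then $\mu(U(z))\le CMy^{n-1}$ for all $z$, and for $0<y\le1$
\begin{gather}
|h_\mu(x,y)-S^\phi_\mu(x,y)|\le CM,\label{hS}\\
|S^\phi_\mu(x,y)-S^\phi_\mu(x',y)|\le CM\log(2+|x-x'|/y).\label{SS}
\end{gather}
\end{lemma}

\begin{lemma}\label{bern}
Let $\mu$ be any distribution \eqref{repr} with $\|g\|\le M$. Let $B$ be a Brownian motion started at any point of $\HH$, with exit time $\zeta$, and put $Z_s=\int_0^s\nabla h_\mu(B)\cdot dB$. For $\Theta,\lambda>0$, with probability at least $1-5e^{-\lambda}$,
$$
|Z_s|\le C\big(\sqrt{\Theta\lambda}+M\lambda\big)\quad\text{for all $s<\zeta$ such that}\quad\int_0^s(y^{-2}g^2)(B_v)\,dv\le\Theta.
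$$
\end{lemma}

We take these lemmas for granted until Section 4. Start $B$ at $(0,2)$, let $(X,0)=B_\zeta$, and let $\tau(t)$ be the first time at which $B$ has height $t$. On an extension of the probability space there is a Brownian motion $W$ such that
$$
u(B_s)=W_{q(s)},\qquad q(s)=\int_0^s|\nabla u(B_v)|^2\,dv,
$$
and the local time of $u(B)$ at the level $a$ is $L^a_{q(s)}$; see \cite[Chapters V and VI]{RY}. Put $\nu=|\nabla u|^2dz$. Fix a profile $\phi_0$ supported in $\{|\xi|<\alpha\}$ and define
$$
T(x,t)=2S_\nu^{\phi_0}(x,t).
$$
Clearly $T\le C_0A^2$ for a constant $C_0\ge1$.

The proof has three steps. We cut off $\nu$ and $\nu_a$ so that the lemmas apply. We then show that the cone integrals of these measures, evaluated at $B_s$, are close to $q(s)/2$ and $L^a_{q(s)}/2$. Finally we move from the path to the vertical line above $X$.

\subsection{Truncation}

By Egorov's theorem, $\KK_\vartheta$ is, up to a null set, a countable union of compact sets $E$ on each of which $A\to\infty$ uniformly and \eqref{kolm} holds uniformly with a single $\beta$. Fix such a set and put $\gamma=(\alpha+\beta)/2$. Fix also a finite family of profiles supported in $\{|\xi|<\gamma\}$ which contains $\phi_0$ and a profile $\phi_1$ that is positive on $\{|\xi|\le\alpha\}$. Below, $\phi$ is any member of this family.

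Let $\eps>0$ be small. For a large integer $k$ set
$$
\Lambda=2^k,\quad\ell=\log k,\quad\kappa=\eps\ell^{-2\vartheta},\quad K=\kappa\sqrt{\Lambda/\ell},\quad R=\sqrt{\Lambda\ell}.
$$
Constants $C$ may depend on the objects fixed above, but not on $\eps$ or $k$. How large $k$ has to be may depend on $\eps$ and on the path. Note that
\begin{equation}\label{arith}
K\sqrt{\Lambda\ell}=\kappa\Lambda,\quad K^2\ell=\kappa^2\Lambda,\quad\sqrt{KR\ell}=\sqrt\kappa R,\quad K\ell=\kappa R.
\end{equation}

Write $m=y|\nabla u|$. For $x\in E$ let $t_k(x)$ be the largest $t$ with $A(x,t)^2=\Lambda$. For each $k$ this function is bounded away from zero on $E$, and $t_k\to0$ uniformly. Since
$$
A(x,t/2)^2-A(x,t)^2\le C\sup_{\Gamma_\alpha(x,t/2)}m^2=o\big(A(x,t/2)^2\big),
$$
we have $A(x,t/2)\sim A(x,t)$ uniformly on $E$. Hence, for large $k$, condition \eqref{kolm} gives $m\le K$ on the sets $\{|\xi-x|<\beta y,\ t_k(x)/2<y<2\}$, $x\in E$. Their union contains a hyperbolic neighbourhood of fixed width of the open set
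$$
\Omega_k=\bigcup_{x\in E}\Gamma_\gamma(x,t_k(x)).
$$
Taking the square of a standard cutoff, we get a smooth function $\chi$, compactly supported in $\{0<y<2\}$, such that
$$
0\le\chi\le1,\qquad\chi=1\text{ on }\Omega_k,\qquad y|\nabla\chi|\le C\sqrt\chi,\qquad m\le K\text{ on }\operatorname{supp}\chi.
$$

Put $\mu=\chi\nu$ and $\mu_a=\chi\nu_a$. The measure $\mu$ has the form \eqref{repr} with size
\begin{equation}\label{g0}
g=\chi m^2\le K^2.
\end{equation}
Next, let $\theta_a=(1-(u-a)/K)\mathbf 1_{\{a<u\le a+K\}}$. The gradient of the function $(u-a)^+-K^{-1}\int_a^{a+K}(u-c)^+dc$ equals $\theta_a\nabla u$. By \eqref{occup},
$$
\mu_a=\dv(\chi\theta_a\nabla u)-\theta_a\nabla\chi\cdot\nabla u+K^{-1}\chi\mathbf 1_{\{a<u\le a+K\}}|\nabla u|^2.
$$
So $\mu_a$ has a representation of size
\begin{equation}\label{g1}
g_a\le C\sqrt\chi\,m\mathbf 1_{\{a<u\le a+K\}}\le CK.
\end{equation}
In the same way, for $a<b$ the distribution $\mu_a-\mu_b=\chi\dv(\mathbf 1_{\{a<u\le b\}}\nabla u)$ has a representation of size $g_{a,b}$ with
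\begin{equation}\label{g2}
g_{a,b}\le C\sqrt\chi\,m\mathbf 1_{\{a<u\le b\}},\qquad\|g_{a,b}\|\le CK\Big(\frac{b-a}K\Big)^{1/(n+2)}.
\end{equation}
The second bound holds because $g_{a,b}\le CK$ and, by \eqref{occup} and Lemma \ref{cone},
$$
\langle g_{a,b}^2\rangle_{U(z)}\le Cy^{1-n}\int_a^b\mu_c(U(z))\,dc\le CK(b-a).
$$
Dominated convergence in \eqref{hdef} also shows that $h_{\mu_a}(z)$ is continuous in $a$.

Finally, there is $\delta\in(0,1/2)$, depending only on $\phi_1$ and $\alpha$, such that
\begin{equation}\label{delta}
S_\mu^{\phi_1}(x,t_k(x))\ge\delta\Lambda,\qquad x\in E.
\end{equation}

\subsection{Estimates along the path}

By \eqref{lil}, almost surely for all large $k$,
\begin{equation}\label{W1}
\max_{[0,\Lambda]}|W|\le2R,\qquad L^*_\Lambda\le2R.
\end{equation}
The variables $\max_{[0,1]}|W-W_0|$ and $L_1^*$ exceed $\lambda$ with probability at most $Ce^{-c\lambda^2}$; for the latter see \cite{Kes}. Cover $[0,\Lambda]$ by intervals of length $\kappa\Lambda$. Scaling and the Borel--Cantelli lemma show that, almost surely for all large $k$,
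\begin{equation}\label{W2}
|W_v-W_{v'}|+\sup_a|L^a_v-L^a_{v'}|\le C\sqrt\kappa R\quad\text{if } v,v'\in[0,\Lambda],\ |v-v'|\le\kappa\Lambda.
\end{equation}

\begin{lemma}\label{path}
Almost surely on $\{X\in E\}$ there is an integer $i$ such that the following holds for all large $k$. If $\tau(2^{-i})\le s<\zeta$ and $q(s)\le\delta\Lambda$, then $B_s\in\Omega_k$ and
\begin{equation}\label{pathest}
|2S^\phi_\mu(B_s)-q(s)|\le C\kappa\Lambda,\qquad\sup_{|a|\le3R}|2S^\phi_{\mu_a}(B_s)-L^a_{q(s)}|\le C\sqrt\kappa R.
\end{equation}
\end{lemma}

\begin{proof}
First fix $i\ge1$, write $\tau=\tau(2^{-i})$, and let $\sigma$ be the first time $s\ge\tau$ at which $B_s\notin\Omega_k$. The functions $h_\mu-u^2/2$ and $h_{\mu_a}-(u-a)^+$ are harmonic in $\Omega_k$. By the formulas of It\^o and Tanaka, on $[\tau,\sigma]$ the processes
\begin{align*}
Z_s&=h_\mu(B_s)-h_\mu(B_\tau)-\tfrac12\big(q(s)-q(\tau)\big),\\
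Z^a_s&=h_{\mu_a}(B_s)-h_{\mu_a}(B_\tau)-\tfrac12\big(L^a_{q(s)}-L^a_{q(\tau)}\big)
\end{align*}
are the stochastic integrals of $\nabla h_\mu$ and $\nabla h_{\mu_a}$ from the time $\tau$. Moreover, $Z_s^a$ is continuous in $a$. We apply Lemma \ref{bern} to these processes at the times $s\in[\tau,\sigma]$ with $q(s)\le\Lambda$, on the event \eqref{W1}. At such times
$$
\int_\tau^s(\mathbf 1_{\{a<u\le b\}}|\nabla u|^2)(B_v)\,dv\le\int_a^bL^c_\Lambda\,dc\le2R(b-a).
$$
In view of \eqref{g0}--\eqref{g2}, we may use the following parameters.
\begin{itemize}
\item For $Z$: $\Theta=K^2\Lambda$, $M=K^2$, $\lambda=3\ell$.
\item For $Z^a$ with $a\in K\mathbb Z\cap[-4R,4R]$: $\Theta=CKR$, $M=CK$, $\lambda=3\ell$.
\item For $Z^a-Z^b$, where $a,b$ are neighbours in $2^{-j}K\mathbb Z\cap[-4R,4R]$ and $j\ge1$: $\Theta=C2^{-j}KR$, $M=C2^{-j/(n+2)}K$, $\lambda=3\ell+j$.
\end{itemize}
Since $R/K=\ell/\kappa$, the exceptional events have total probability at most $C(\ell/\kappa)k^{-3}\sum_j(2/e)^j$, which is summable in $k$. Sum the resulting bounds over $j$ and use \eqref{arith}. Almost surely, for all large $k$ and all times $s$ under consideration,
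\begin{equation}\label{Zest}
|Z_s|\le C\kappa\Lambda,\qquad\sup_{|a|\le3R}|Z_s^a|\le C\sqrt\kappa R.
\end{equation}

Now we choose $i$. Let $\Sigma=\bigcup_{x\in E}\Gamma_\alpha(x,0)$. If $z=(x,y)\notin\Sigma$ and $y<1$, then the ball with centre $x$ and radius $\alpha y$ misses $E$, so $\mathcal P\mathbf 1_E(z)\le1-c$. On the other hand, $\mathcal P\mathbf 1_E(B_s)\to1$ as $s\to\zeta$, almost surely on $\{X\in E\}$. So there is $i$ such that the path stays in $\Sigma$ from the time $\tau=\tau(2^{-i})$ on.

The numbers $q(\tau)$, $L^*_{q(\tau)}$, $S^\phi_\nu(B_\tau)$ and $\sup_aS^\phi_{\nu_a}(B_\tau)$ are finite and do not depend on $k$. For the last one this follows from $\nu_a=\dv(\mathbf 1_{\{u>a\}}\nabla u)$. Also $B_\tau\in\Omega_k$ for large $k$. Hence \eqref{Zest} and \eqref{hS} give \eqref{pathest} for $s\in[\tau,\sigma]$ with $q(s)\le\Lambda$.

It remains to see that $q(\sigma)>\delta\Lambda$. The point $B_\sigma$ lies in $\Gamma_\alpha(x,0)$ for some $x\in E$, but not in $\Omega_k$. So its height is at most $t_k(x)$. By \eqref{delta} and \eqref{SS}, $2S^{\phi_1}_\mu(B_\sigma)\ge2\delta\Lambda-CK^2$. If we had $q(\sigma)\le\delta\Lambda$, this would contradict \eqref{pathest} for small $\eps$.
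\end{proof}

\subsection{From the path to the cone}

Let $\delta'=\delta/(2C_0)$. For $x\in E$ let $t^*=t^*_k(x)$ be the smallest $t$ with $A(x,t)^2=\delta'\Lambda$. Then $T(x,t^*)\le\delta\Lambda/2$. Also $t^*>t_k(x)$, so the cutoff $\chi$ does not affect the cone integrals at $(x,t)$ for $t\ge t^*$.

Divide $[t^*,1]$ into at most $C/\kappa$ intervals on each of which $T(x,\cdot)$ varies by at most $\kappa\Lambda$. Let $\mathcal T_k(x)$ consist of their endpoints, together with a point of maximum and a point of minimum of $u(x,\cdot)$ on each of them. All these points can be chosen measurably in $x$.

Denote the Poisson kernel by $P_y$. Conditionally on $X=x$, the horizontal coordinate of $B_{\tau(t)}$ has density $P_{2-t}(\xi)P_t(x-\xi)/P_2(x)$. Thus, for $x\in E$ and $t\le1$, it lies farther than $k^2t$ from $x$ with probability at most $Ck^{-2}$. By the Borel--Cantelli lemma, almost surely on $\{X\in E\}$, for all large $k$,
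\begin{equation}\label{near}
|B_{\tau(t)}-(X,t)|\le k^2t,\qquad t\in\mathcal T_k(X).
\end{equation}

We claim that $q(\tau(t^*))\le\delta\Lambda$ for large $k$. Let $\rho$ be the first time at which $q=\delta\Lambda$, and write $B_\rho=(\xi,y)$ if $\rho<\zeta$. By the strong Markov property and the Borel--Cantelli lemma, $|\xi-X|\le k^2y$ for all large $k$ for which $\rho<\zeta$. If the claim fails for a large $k$, then $\tau(2^{-i})\le\rho<\tau(t^*)$, and so $y>t^*$. Lemma \ref{path} and \eqref{SS} then give $T(X,y)\ge\delta\Lambda-C\kappa\Lambda$. For small $\eps$ this contradicts $T(X,t^*)\le\delta\Lambda/2$.

So Lemma \ref{path} applies at $s=\tau(t)$ for every $t\in\mathcal T_k(X)$ with $t\le2^{-i}$. For such $t$ we also have
\begin{equation}\label{uu}
|u(B_{\tau(t)})-u(X,t)|\le CK\ell.
\end{equation}
Indeed, go up from both points to the height $\min(1,2k^2t/\alpha)$. These two segments lie in $\overline\Omega_k$, where $m\le K$, and have hyperbolic length at most $C\ell$. If the height reached is less than $1$, then by \eqref{near} their upper ends are joined by a horizontal segment in $\Gamma_\alpha(X,t)$, which has bounded hyperbolic length. Otherwise the upper ends lie in a fixed compact subset of $\HH$.

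Combine \eqref{pathest}, \eqref{SS}, \eqref{near} and \eqref{uu}. For $\phi=\phi_0$ we get $|T(X,t)-q(\tau(t))|\le C\kappa\Lambda$. By \eqref{W2} we may therefore replace $q(\tau(t))$ by $T=T(X,t)$, and we obtain
\begin{gather}
|2S^\phi_\nu(X,t)-T|\le C\kappa\Lambda,\label{f1}\\
|u(X,t)-W_T|\le C\sqrt\kappa R,\label{f2}\\
|2S^\phi_{\nu_a}(X,t)-L^a_T|\le C\sqrt\kappa R,\qquad|a|\le3R.\label{f3}
\end{gather}
For $t\ge2^{-i}$ the left-hand sides are bounded independently of $k$. So for large $k$ these inequalities hold on all of $\mathcal T_k(X)$. They extend to every $t\in[t^*,1]$ by \eqref{W2}, because the cone integrals are monotone in $t$ and $\mathcal T_k(X)$ contains the extremal points of $u(X,\cdot)$.

On each horizontal section of $\Gamma_\gamma(X,t^*)$ the oscillation of $u$ is at most $CK$. Since $T(X,\cdot)$ is continuous and $T(X,1)=0$, inequality \eqref{f2} gives
\begin{equation}\label{f4}
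\Big|N(X,t)-\max_{[0,T]}|W|\Big|\le C\sqrt\kappa R,\qquad t^*\le t<1.
\end{equation}
For the same reason, and by \eqref{W1}, $|u|<3R$ on $\Gamma_\gamma(X,t^*)$ if $\eps$ is small. So both terms in \eqref{f3} vanish for $|a|>3R$, and \eqref{f3} holds for all real $a$.

To finish, let $0<\eta<1$ and include in our family two profiles $\phi_\pm$ with
$$
2(1-\eta)\phi_-\le c_\alpha\mathbf 1_{\{|\xi|<\alpha\}}\le2(1+\eta)\phi_+.
$$
Given a small $t$, choose $k$ so that $\delta'\Lambda/2<A(X,t)^2\le\delta'\Lambda$. Then $t\ge t^*$, and \eqref{f1} and \eqref{f3} yield
$$
|A(X,t)^2-T|\le\eta T+C\eps A(X,t)^2,\qquad\sup_a|D^a(X,t)-L^a_T|\le\eta L_T^*+C\sqrt\kappa R.
$$
In particular $T$ is comparable to $\Lambda$, so $\sqrt\kappa R\le C\sqrt\eps\,\psi_\vartheta(T)$. Let first $\eps$ and then $\eta$ tend to zero along sequences. Together with \eqref{f2} and \eqref{f4}, this proves Theorem \ref{th3}.

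\section{Proof of Lemmas \ref{cone} and \ref{bern}: estimates of the potential}

\subsection{The kernel}

Put $d=d(z,w)=|x-\xi|+y+r$. We will use the elementary bound
\begin{equation}\label{dint}
\int_\HH d(z,w)^{-n-1-\sigma}\,dw\le C_\sigma y^{-\sigma},\qquad\sigma>0.
\end{equation}
Call a positive function \emph{tame} if its values on each ball $U(z)$ are uniformly comparable. By a Whitney covering,
\begin{equation}\label{tame}
\int_\HH H\omega\le C\sup_z\langle\omega\rangle_{U(z)}\int_\HH H\qquad\text{for tame $H$ and any $\omega\ge0$.}
\end{equation}

By scaling, $Q(z,w)=r^{1-n}Q_0((x-\xi)/r,y/r)$, where $Q_0=\mathcal P\phi-G(\cdot,(0,1))$ is smooth on $\overline\HH\setminus\{(0,1)\}$. Regard the Poisson kernel $P(x,y)=c_ny|(x,y)|^{-n-1}$ as a function on $\R^{n+1}\setminus\{0\}$. For large $|z|$,
$$
Q_0(z)=\int_{\R^n}P(x-\xi,y)\phi(\xi)\,d\xi-\frac12\int_{-1}^1P(x,y+v)\,dv.
$$
This is the convolution of $P$ with a compactly supported measure of total mass zero. Hence $|\nabla^jQ_0(z)|\le C_j|z|^{-n-1-j}$ at infinity. It follows that
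\begin{equation}\label{ker}
|\nabla_z^i(r\nabla_w)^jQ(z,w)|\le Cr^2d^{-n-1-i}\quad\text{for }i,j\in\{0,1\},\ |z-w|\ge y/8.
\end{equation}

Let $U=U(z)$, and split the integral \eqref{hdef} into the parts over $2U$ and over its complement. To the second part we apply \eqref{ker}. After rescaling to $y=1$, the kernel $Q$ differs on $2U\times2U$ from the fundamental solution of $\Delta$ by a smooth function. So the Calder\'on--Zygmund inequality applies to the first part. For $1<p<\infty$ we get
$$
y\langle|\nabla h_\mu|^p\rangle_U^{1/p}\le C_p\langle g^p\rangle_{2U}^{1/p}+Cy\int_\HH d^{-n-2}g(w)\,dw.
$$
For $p=n+2$ use \eqref{tame} and \eqref{dint}. For $p=2$ use the Cauchy--Schwarz inequality and \eqref{dint}. This gives, respectively,
\begin{gather}
\|y\nabla h_\mu\|\le C\|g\|,\label{gr1}\\
\langle y|\nabla h_\mu|^2\rangle_{U(z)}\le C\,\Xi(z),\qquad\text{where }\ \Xi(z)=\int_\HH d^{-n-2}g(w)^2\,dw.\label{gr2}
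\end{gather}

\subsection{Proof of Lemma \ref{cone}}

Testing \eqref{repr} against a bump function gives $\mu(U(z))\le CMy^{n-1}$. Hence the layer $2^jy<r\le2^{j+1}y$ contributes at most $CM\min(1,2^{-j}|x-x'|/y)$ to the left-hand side of \eqref{SS}. Summing over $j\ge0$ proves \eqref{SS}.

Let $\eta$ be a smooth function equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. By the same bound on $\mu$, the integral $\int\eta(r/y)b_w(x)\,d\mu(w)$ differs from $S^\phi_\mu(z)$ by at most $CM$. Its difference with $h_\mu(z)$ is at most
$$
M\int_\HH\big(|\widetilde Q|+r|\nabla_w\widetilde Q|\big)\frac{dw}{r^2},\qquad\widetilde Q=Q(z,w)-\eta(r/y)b_w(x).
$$
In the region $r\le2y$ we estimate the two terms of $\widetilde Q$ separately. The second one contributes a constant, by scaling. So does the ball $|w-z|<y/8$, where the singularities of $Q$ and $\nabla_wQ$ are integrable. By \eqref{ker}, the rest contributes at most $C\int_{\{r\le2y\}}d^{-n-1}dw\le C$.

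For $r>2y$ we have $\widetilde Q=Q((x,y),w)-Q((x,0),w)$. By \eqref{ker} with $i=1$, the integrand is at most $Cyd^{-n-2}$, and \eqref{dint} completes the proof of \eqref{hS}.

\subsection{Proof of Lemma \ref{bern}}

We may assume that $g$ is not almost everywhere zero. Put $F=|\nabla h_\mu|^2$. We first construct a function $F'$ such that
\begin{equation}\label{corr}
0\le F'\le Cy^{-2}g^2,\qquad|V|\le C_1M^2,\quad\text{where }V(z)=\int_\HH G(z,w)(F-F')(w)\,dw.
\end{equation}

The function $\Xi$ is tame. By \eqref{gr2}, the averages of $\omega=yF/\Xi$ over the balls $U(z)$ are therefore bounded by $C$. Define
$$
\pi(z,w)=\omega(z)\,d(z,w)^{-n-2}g(w)^2,\qquad F'(w)=\frac1r\int_\HH\pi(z,w)\,dz.
$$
Then \eqref{tame} and \eqref{dint} give the first bound in \eqref{corr}. Moreover, $\pi$ is integrable, and its marginals are $yF(z)$ and $rF'(w)$.

By translation and dilation invariance it suffices to estimate $V$ at $z_0=(0,1)$. Put $[z]=1+|z|$. The function $G(z_0,\cdot)$ extends to an odd function of $y$ that is harmonic off two poles and is $O(|z|^{-n})$ at infinity. So we can write $G(z_0,z)/y=H_1(z)+H_2(z)$, where $0\le yH_1\le G(z_0,\cdot)\mathbf 1_{U(z_0)}$ and
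$$
|H_2(z)|\le C[z]^{-n-1},\qquad|\nabla H_2(z)|\le C[z]^{-n-2}.
$$
Since $G(z_0,\cdot)\in L^{(n+2)/n}(U(z_0))$, H\"older's inequality and \eqref{gr1} show that the contribution of $H_1$ to $V(z_0)$ is at most $CM^2$ in absolute value. The contribution of $H_2$ is
\begin{equation}\label{H2}
\iint\big(H_2(z)-H_2(w)\big)\pi(z,w)\,dz\,dw.
\end{equation}
We have
$$
|H_2(z)-H_2(w)|\le Cd^{1/2}\big([z]^{-n-3/2}+[w]^{-n-3/2}\big).
$$
For $d\le[z]/2$ this follows from the bound on $\nabla H_2$. Otherwise $[z],[w]\le3d$, and it follows from the bound on $H_2$. Apply \eqref{tame} in each variable and then \eqref{dint}. We find that the absolute value of \eqref{H2} is at most
$$
CM^2\iint[z]^{-n-3/2}d^{-n-3/2}\,dw\,dz\le CM^2\int_\HH[z]^{-n-3/2}y^{-1/2}\,dz\le CM^2.
$$
This proves \eqref{corr}.

The Green potentials of $F$ and $F'$ are finite and continuous, since $yF$ and $yF'$ are integrable and $F,F'\in L^{(n+2)/2}_{\mathrm{loc}}$. Put $\widetilde V=V+2C_1M^2$, so that $C_1M^2\le\widetilde V\le3C_1M^2$. By the Markov property, $\widetilde V(B_s)+\frac12\int_0^s(F-F')(B_v)\,dv$ is a continuous local martingale on $[0,\zeta)$. Integration by parts shows that so is the positive process
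$$
\widetilde V(B_s)e^{J_s},\qquad J_s=\int_0^s\frac{F-F'}{2\widetilde V}(B_v)\,dv.
$$
By the maximal inequality, $\PP\{\sup_sJ_s>\lambda\}\le3e^{-\lambda}$. Outside this event, for all $s<\zeta$,
$$
\int_0^sF(B_v)\,dv\le3\int_0^sF'(B_v)\,dv+6C_1M^2\lambda.
$$
The left-hand side is the quadratic variation of $Z$. At the times $s$ considered in the lemma it is therefore at most $v_0=C(\Theta+M^2\lambda)$. By the exponential inequality for continuous local martingales \cite[Chapter IV]{RY}, the probability that $|Z|$ exceeds $\sqrt{2v_0\lambda}$ while its quadratic variation is at most $v_0$ does not exceed $2e^{-\lambda}$. The lemma follows.

\section{Open problems}

\textbf{Problem 1.} Theorem \ref{th2} is proved with the exponent $5/2$ in \eqref{kolm}, and not with Kolmogorov's exponent $1/2$. For $\vartheta<1$ the error allowed in Theorem \ref{th3} is too large to decide the lower limits. Does Theorem \ref{th2} hold almost everywhere on $\KK_0$?

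\textbf{Problem 2.} The cancellation in the kernel $Q$ uses the flatness of the boundary. Which normalization of $A$ and $D$, if any, makes Theorems \ref{th1} and \ref{th2} true with the same constants in every Lipschitz domain?

\end{document}
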